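\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Zp}{{\mathbb{Z}_p}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\Fpb}{\overline{\mathbb{F}}_p}
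\newcommand{\Gmf}{\widehat{\mathbb{G}}_m}
\newcommand{\TW}{\widehat{T}_W}
\newcommand{\BdR}{B_{\mathrm{dR}}^+}
\newcommand{\Bcr}{B_{\mathrm{cris}}^+}
\numberwithin{equation}{section}

\title{Uniformization of character varieties over arbitrary fields and in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kings and Sprang uniformize character varieties with differential conditions by $p$-divisible groups over $\cO_\Cp$. We show that over any complete extension of $\Qp$, a connected character variety is potentially exhausted by polydiscs if and only if it satisfies a de Rham condition. We determine the subfields of $\Cp$ over which the uniformization is defined, and we show that it exists pro-\'etale locally in a family exactly when the Newton polygon is constant.
\end{abstract}

\maketitle

\section*{Introduction}

The Amice transform \cite{Am} identifies the locally analytic distributions on $\Zp$ with the power series converging on the open unit disc, whatever the coefficient field. For the integers of a finite extension $L\neq\Qp$, Schneider and Teitelbaum \cite{ST} replace the disc by a character variety. It becomes a Lubin--Tate disc over $\Cp$, but it is not a disc over any discretely valued field.

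Kings and Sprang \cite{KS24,KS26} attach a character variety $\TW$ to every finite free $\Zp$-module $T$ with a differential condition $W\subseteq\Hom(T,K)$, where $K\subseteq\Cp$. Their main result consists of two isomorphisms
\[
D_W(T,K)\cong\cO(\TW/K),\qquad \TW/\Cp\cong G_\eta .
\]
Here $D_W(T,K)$ is an algebra of distributions, and $G$ is the $p$-divisible group over $\cO_\Cp$ provided by Scholze and Weinstein \cite{SW}. Graham, van Hoften and Howe \cite{GHH} prove the first isomorphism over any base, and allow a Galois action on $T$. Less is known about the second. Over discretely valued fields with perfect residue field it is governed by the theorems of Breuil, Kisin and Berger \cite{Br,Ki,Be}, as explained by Fargues \cite[\S2]{Fa2}. For imperfect residue fields see \cite{BT,Oh}. In families, Gerth \cite[\S1.1]{Ge} shows that it holds $v$-locally.

This note treats an arbitrary complete extension $K$ of $\Qp$, with a Galois action on $T$ allowed. We call $(T,W)$ \emph{de Rham} if one explicit semilinear Galois representation is trivial, and \emph{unramified} if inertia acts trivially on the special fibre of $G$. Our main result, Theorem~\ref{thm:main}, has no hypothesis on $K$. It says that for connected $\TW$,
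\[
(T,W)\text{ is de Rham}\iff
\begin{array}{c}\TW\text{ is exhausted by closed polydiscs}\\ \text{over a finite extension of }K.\end{array}
\]
If $K$ is stable (that is, defectless) or perfectoid, then such a $\TW$ comes from a $p$-divisible group over $\cO_K$ if and only if it is de Rham and unramified (Theorem~\ref{thm:exact}). In the setting of Kings and Sprang this gives the exact set of subfields of $\Cp$ over which their uniformization is defined (Corollary~\ref{cor:KS}). For a family of differential conditions over a smooth connected base, we show that the uniformization exists \'etale locally if and only if $W$ is constant, and pro-\'etale locally if and only if the Newton polygon is constant (Theorem~\ref{thm:families}).

One would like to replace the exhaustion by an open polydisc, and to have the criterion ``de Rham and unramified'' over every field. Both statements are false (Examples~\ref{ex:ST} and~\ref{ex:counter}). Outside the cases just listed, we give no criterion for uniformization over $K$ itself.

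\section{Character varieties over a complete field}

Let $K$ be a complete extension of $\Qp$, with $|p|=p^{-1}$. Let $C$ be its completed algebraic closure, $\bar k$ the residue field of $C$, $\Gamma$ the absolute Galois group of $K$, $I$ the inertia group, and $\breve K=C^I$. Vectors and matrices carry the maximum norm. Fontaine's rings, with their map $\theta$ and element $t$, are formed with $C$.

\begin{definition}
A \emph{pair} $(T,W)$ over $K$ consists of a finite free $\Zp$-module $T$ with a continuous action of $\Gamma$ and a $K$-subspace $W\subseteq\Hom(T,C)^\Gamma$. We write $h$ for the rank of $T$ and $d$ for the dimension of $W$. The pair is \emph{constant} if $\Gamma$ acts trivially on $T$, and \emph{connected} if no non-zero element of $T$ is killed by all of $W$.
\end{definition}

The character variety $\TW$ is the Galois descent to $K$ of the inverse image of $W_C=W\otimes_KC$ under the logarithm of $\Hom(T,\Zp)\otimes(\Gmf)_\eta$. By \cite[Corollaire 17]{Fa1}, this identifies pairs with those $p$-divisible rigid analytic groups over $K$ whose Hodge--Tate map is injective. The generic fibre of a $p$-divisible group $\cG$ over $\cO_K$ corresponds to $(T_p\cG^\vee,\Lie\cG\otimes K)$.

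Over $C$, pairs are equivalent to $p$-divisible groups over $\cO_C$ \cite[Theorem B]{SW}. So $\TW/C=G_\eta$ for a $p$-divisible group $G$ with a semilinear action of $\Gamma$. The pair is connected if and only if $G$ is, and then $\cO(G)=\cO_C[[Z_1,\dots,Z_d]]$. The Hopf algebra
\[
A_n:=\cO(G[p^n])\subseteq\cO(\TW[p^n])\otimes_KC
\]
is a $\Gamma$-stable lattice. By density it has a basis defined over a finite extension of $K$. Hence the action $\rho\colon I\to\mathrm{Aut}(G_{\bar k})$ is continuous.

\begin{definition}
The pair is \emph{unramified} if $\rho$ is trivial. It is \emph{uniformizable} if $\TW\cong\cG_\eta$ as rigid groups, for some $p$-divisible group $\cG$ over $\cO_K$.
\end{definition}

\begin{lemma}\label{lem:basis}
The following are equivalent: \textup{(a)} the pair is uniformizable; \textup{(b)} every $A_n$ has a $\Gamma$-invariant basis; \textup{(c)} every $A_n$ has an $I$-invariant basis. For a connected pair they are also equivalent to: \textup{(d)} $\TW$ is an open unit polydisc; \textup{(e)} the coordinates $Z_i$ can be chosen $\Gamma$-invariant.
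\end{lemma}

\begin{proof}
Condition (b) says that $G$, with its action, descends to $\cO_K$. This is (a), by the two equivalences above. An $I$-invariant basis can be perturbed to one defined over a finite unramified Galois extension, so (c) implies (b) by \'etale descent. Finally (a)$\Rightarrow$(d)$\Rightarrow$(e) is clear, and (e) implies (b) because $A_n$ has a basis of monomials.
\end{proof}

We call a semilinear representation of $\Gamma$ over $C$ \emph{trivial} if it has an invariant basis. Since $C^\Gamma=K$, subquotients of trivial representations are trivial. The following lattice is the one used by Fargues to classify Breuil--Kisin--Fargues modules.

\begin{definition}
Put $\Xi=\{\phi\in\Hom(T,\BdR):\theta\circ\phi\in W_C\}$ and $M=\Xi/t\Xi$. The pair is \emph{de Rham} if the continuous semilinear representation $M$ is trivial.
\end{definition}

This property is preserved by extending $K$, and it descends along finite extensions by Hilbert 90. It always holds for perfectoid $K$, since then all continuous semilinear representations are trivial.

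\begin{example}\label{ex:constant}
Let the pair be constant with $d<h$. Choose a basis of $T$ such that $W$ is spanned by the rows of a matrix $(1_d\,|\,A)$. There is an exact sequence $0\to C(1)^{h-d}\to M\to W_C\to0$, and the lifts to $M$ of a row $(e_i\,|\,a_i)$ correspond bijectively to the lifts of $a_i$ to $(\BdR/t^2)^{h-d}$. So the pair is de Rham if and only if $C(1)^\Gamma\ne0$ and all entries of $A$ lift to $(\BdR/t^2)^\Gamma$.
\end{example}

\section{Galois descent for power series}

For $a\in C$ put $\Delta_K(a)=\max_{g\in\Gamma}|ga-a|$. By the theorem of Ax \cite{Ax},
\begin{equation}\label{eq:Ax}
\text{there is }b\in K\text{ with }|a-b|\le p^2\Delta_K(a).
\end{equation}
Applied to coordinates, this gives the same statement in $V\widehat\otimes_KC$ for any $K$-Banach space $V$ of countable type, with a constant depending on $V$.

The field $K$ is \emph{stable} if every finite extension has an orthogonal basis \cite[3.6]{BGR}. Every element of $C$ then has a nearest point in $K$. Spherically complete fields are stable. If $K$ is stable, so are $\breve K$ and all finite extensions of $K$.

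For $r\in p^\QQ$ let $\|\cdot\|=\|\cdot\|_r$ be the Gauss norm on $C\langle X/r\rangle$. By Weierstrass preparation, each $f\neq0$ in this ring is uniquely a product $Pu$, where $P$ is a monic polynomial with all roots in the disc and $u$ is a unit. We call $u$ the \emph{unit part} of $f$.

\begin{lemma}\label{lem:W}
Let $g\in\Gamma$, let $e$ be a unit with $e(0)=1$, and suppose $\|gf-ef\|\le\eta\|f\|$ with $0\le\eta<1$. Then $\|gu-eu\|\le\eta\|u\|$, and $y=u'(0)/u(0)$ satisfies
\[
|y|\le1/r,\qquad|gy-y-e'(0)|\le\eta/r.
\]
\end{lemma}

\begin{proof}
Put $v=eu/gu$. Then $(gf-ef)/gu=P(1-v)+(gP-P)$ has norm at most $\eta\|P\|$, and $\deg(gP-P)<\deg P$. Weierstrass division by $P$ is isometric, so $\|1-v\|\le\eta$. Now take logarithmic derivatives at $0$.
\end{proof}

The next statement is a variant of Lazard's theorem on divisors in the open disc \cite{La}.

\begin{proposition}\label{prop:Lazard}
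Let $K$ be stable with infinite residue field. Let $f\in C[[X]]=C[[X_1,\dots,X_m]]$ satisfy $f(0)=1$ and $e_g:=gf/f\in\cO_C[[X]]$ for all $g\in\Gamma$. Then there is $u\in\cO_C[[X]]$ with $u(0)=1$ and $gu/u=e_g$ for all $g$.
\end{proposition}

\begin{proof}
Let $f_n$ be the lowest homogeneous term of $f-1$. It suffices to show that $f_n=a+b$ with forms $a\in K[X]$ and $b\in\cO_C[X]$, for then we can divide $f$ by $(1+a)(1+b)$ and continue. By interpolation, the coefficients of $f_n$ are $\cO_K$-linear combinations of its values on $\cO_K^m$. Restricting to lines, we may thus assume $m=1$ and $f=1+cX^n+\cdots$.

Fix $r<r'<1$. The coefficients of $e_g$ are integral and continuous in $g$. So $\|e_g-1\|_{r'}\le p^{-4}$ for $g$ in some open subgroup $\Gamma'$. Applying \eqref{eq:Ax} to the coefficients of $\log f$, we write $\log f=\ell_0+\ell$, where $\ell_0$ is fixed by $\Gamma'$, $\ell(0)=0$ and $\|\ell\|_{r'}\le p^{-2}$. Then $w=\exp\ell$ lies in $C\langle X/r\rangle$, and $w/f$ is fixed by $\Gamma'$. The series
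\[
F=\sum_{g\in\Gamma/\Gamma'}g(w)/e_g\in C\langle X/r\rangle
\]
satisfies $gF=e_gF$ for all $g\in\Gamma$, and $F(0)\neq0$. By Lemma~\ref{lem:W} its unit part $v=\sum v_jX^j$ satisfies $gv=e_gv$. We may scale it so that $v_0=1$. Now $v/f\in K[[X]]$, so $v_n-c\in K$, and $|v_n|\le r^{-n}$. Letting $r\to1$ gives $\dist(c,K)\le1$, and this distance is attained.
\end{proof}

For discretely valued fields the following is due to Sen \cite{Se} and Ohkubo \cite[Theorem 2.1]{Oh}. Step 2 below plays the role of Hyodo's inequality on ramification in cyclic towers \cite{Hy}.

\begin{proposition}\label{prop:Sen}
Let $K=\breve K$ be stable. Let $\sigma\colon\Gamma\to\GL_n(\Qp)$ and $Y\in\GL_n(C)$ satisfy $gY=Y\sigma(g)$ for all $g$. Then $\sigma$ has finite image.
\end{proposition}

\begin{proof}
The homomorphism $\sigma$ is continuous. After a finite extension of $K$ we can multiply $Y$ on the left by a matrix over $K$ so that $Y\in\GL_n(\cO_C)$. Let $\Gamma_m$ be the kernel of $\sigma$ modulo $p^m$, and $K_m$ its fixed field. For $m\ge3$ let $Y_m$ be a matrix over $K_m$ nearest to $Y$, and write
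\[
Y=Y_m(1+p^mU_m),\qquad\sigma(g)=1+p^mc_m(g)\quad(g\in\Gamma_m).
\]
Put $\lambda_m=\max(1,|U_m|)$. Then $\lambda_m\le p^2$ by \eqref{eq:Ax}, and $|U_m|$ is the distance from $U_m$ to the matrices over $K_m$. The map $c_m$ is a homomorphism modulo $p^m$, and
\begin{equation}\label{eq:U}
|gU_m-U_m-c_m(g)|\le p^{2-m}\qquad(g\in\Gamma_m).
\end{equation}
Fix a matrix position. Let $z$ and $c(g)$ be the entries of $U_m$ and $c_m(g)$ there, and put $e_g=(1+X)^{c(g)}$.

\emph{Step 1: $\lambda_m\to1$.} Fix $r<1$, put $R=\|\log(1+X)\|_r$, and fix $l\geq 1$ with $p^{2-l}R<p^{-1}$. Let $m$ be large, and let $a$ be the entry of $p^lU_{m+l}$. Then $|a|\le p^{2-l}$, and $|ga-a-c(g)|\le p^{-m}$ for $g\in\Gamma_{m+l}$. Summing over representatives of $\Gamma_m/\Gamma_{m+l}$, put
\[
f=\sum_ge_g^{-1}(1+X)^{ga}\in C\langle X/r\rangle .
\]
For $g\in\Gamma_m$, the terms of $gf$ and $e_gf$ agree up to order and up to factors $(1+X)^\epsilon$ with $|\epsilon|\le p^{-m}$. So $\|gf-e_gf\|\le Rp^{-m}$, while $\|f\|\ge|f(0)|\ge p^{-n^2l}$. Lemma~\ref{lem:W} and \eqref{eq:U} give $y$ with $|y|\le1/r$ and $\Delta_{K_m}(z-y)\le p^{-2}$, once $m$ is large. By \eqref{eq:Ax} we get $\dist(z,K_m)\le1/r$. Hence $\lambda_m\le1/r$ for large $m$.

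\emph{Step 2.} Put $N=n^2(p-1)$, and now fix $l\geq 1$ with $8Nl\le p^l$. Let $\lambda\in p^\QQ$ satisfy $\lambda>1$ and $\kappa^4\le p$, where $\kappa=\lambda^{Nl}$. Let $m_0\ge l+3$. We claim that if $\lambda_m\le\lambda$ for all $m\ge m_0$, then $\lambda_m\le\lambda^{1/2}$ for all $m\ge m_0$.

For $j\ge m_0$, the matrix $U'_j=(Y_j^{-1}Y_{j+1}-1)/p^j$ is defined over $K_{j+1}$, and $|U_j'-U_j|\le\lambda/p$. Choose $s\le n^2$ entries of $c_j$ which identify $\Gamma_j/\Gamma_{j+1}$ with $\mathbb F_p^s$, and let $y_1,\dots,y_s$ be the same entries of $U_j'$. By \eqref{eq:U} and the congruence $\sum_{b=0}^{p-1}(X+b)^{p-1}\equiv-1\bmod p$, the trace of $\prod y_i^{p-1}$ to $K_j$ is within $\lambda^N/p<1$ of $(-1)^s$. Normalize these elements to have trace $1$ and multiply them for $m\le j<m+l$. This gives $x\in K_{m+l}$ with trace $1$ to $K_m$ and $|x|\le\kappa$. Comparing $a$ with the trace of $xa$, we get
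\begin{equation}\label{eq:trace}
\dist(a,K_m)\le\kappa\,\Delta_{K_m}(a)\qquad(a\in K_{m+l}).
\end{equation}

Define $r$ by $r^{p^l}=\kappa^{-4}$, so that $1/r\le\lambda^{1/2}$. Put $f=\sum_gg(x)e_g^{-1}$, summing over representatives of $\Gamma_m/\Gamma_{m+l}$. Then $f(0)=1$, and for $g\in\Gamma_m$,
\[
\|gf-e_gf\|\le\kappa\,\|(1+X)^{p^l}-1\|\le\kappa^{-3}.
\]
The unit part of $f$ is defined over $K_{m+l}$. So Lemma~\ref{lem:W} gives $y\in K_{m+l}$ with $|y|\le\lambda^{1/2}$ and $|gy-y-c(g)|\le\kappa^{-2}$. For the entry $z'$ of $U'_m$ we obtain $\Delta_{K_m}(z'-y)\le\kappa^{-2}$. Then \eqref{eq:trace} gives $\dist(z,K_m)\le\lambda^{1/2}$, which proves the claim.

By Step 1 the claim applies for some $\lambda$ and $m_0$. Iterating it, we find that $U_m$ is integral for all $m\ge m_0$. As $\Gamma$ acts trivially on $\bar k$, \eqref{eq:U} shows $c_m\equiv0\bmod p$. Thus $\Gamma_m=\Gamma_{m+1}$ for all $m\ge m_0$.
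\end{proof}

\section{$p$-divisible groups over $\cO_C$ with Galois action}

For a $p$-divisible group $H$ over $\cO_C/p$, let $D(H)$ be its covariant Dieudonn\'e module over $\Bcr$. We normalize $\varphi$ so that $D(\Qp/\Zp)=\Bcr$. The slope of an isoclinic group is its dimension divided by its height. We use three results of Scholze and Weinstein.

\begin{itemize}
\item[(D1)] The Dieudonn\'e functor is fully faithful up to isogeny over f-semiperfect rings. These include quotients of perfect rings by finitely generated ideals \cite[Theorem A]{SW}.
\item[(D2)] Every $H$ is isogenous to the base change of a product $\prod H_\lambda$ of isoclinic groups over $\Fpb$ \cite[Theorem 5.1.4]{SW}.
\item[(D3)] If $H$ is given over $\cO_C$, then $D(H)\otimes_\theta C$ is the rational Lie algebra of its universal vector extension, an extension of $\Lie H\otimes C$ by $\omega_{H^\vee}\otimes C$. The sequence
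\[
0\to V_pH\to D(H)^{\varphi=1}\to\Lie H\otimes C\to0
\]
is exact, and $\theta$ induces the Hodge--Tate map $V_pH\to\omega_{H^\vee}\otimes C$ \cite[\S3.2, \S3.5, Proposition 5.1.6]{SW}.
\end{itemize}

\begin{lemma}\label{lem:M}
The identity $T=\Hom(G,\mu_{p^\infty})$ induces an equivariant isomorphism $\beta\colon D(G)\otimes\BdR\to\Xi$. In particular $M=D(G)\otimes_\theta C$.
\end{lemma}

\begin{proof}
The module $D(\mu_{p^\infty})$ has an invariant generator, so we get an equivariant map $\beta$ to $\Hom(T,\BdR)$. Modulo $t$ its image is $\Lie G\otimes C=W_C$. On $T_pG$ it is $t$ times the Weil pairing, so its image contains $t\Hom(T,\BdR)$. Hence the image is $\Xi$, and both modules are free of rank $h$.
\end{proof}

For the rest of this section let $K=\breve K$, so that $W(\Fpb)\subseteq\cO_K$.

\begin{definition}
An \emph{equivariant module} is a $\varphi$-module $D\cong D(H)$ with a semilinear action of $\Gamma$ commuting with $\varphi$. It is \emph{de Rham} if $D\otimes_\theta C$ is trivial. It is \emph{effective} if it comes, with its action, from a $p$-divisible group over $\cO_K$.
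\end{definition}

Write $D=\bigoplus D(H_\lambda)$ by (D2). The space $(\Bcr)^{\varphi^a=p^b}$ is zero for $b<0$ and is $\QQ_{p^a}$ for $b=0$. Hence $\Gamma$ preserves the filtration by the sums $\bigoplus_{\lambda\ge\mu}D(H_\lambda)$. On the graded pieces it acts by the standard action, twisted by a homomorphism
\[
\rho_D\colon\Gamma\to E^\times,\qquad E=\prod\End(H_\lambda)\otimes\Qp .
\]
For $D=D(G)$, reduction to $\bar k$ shows that $\rho_D$ is conjugate to $\rho$.

\begin{corollary}\label{cor:finite}
If $K$ is stable and $D$ is de Rham, then $\rho_D$ has finite image.
\end{corollary}

\begin{proof}
We have $E\otimes_\Qp C=\prod\End_C(D(H_\lambda)\otimes_\theta C)$. Invariant bases of the graded pieces therefore give $Y\in(E\otimes C)^\times$ with $gY=Y\rho_D(g)$. Apply Proposition~\ref{prop:Sen} to the regular representation of $E$.
\end{proof}

The next proof uses the internal Hom of $p$-divisible groups, an idea of Chai and Oort; see \cite[\S4.1]{CS}.

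\begin{proposition}\label{prop:effective}
Let $K$ be stable and let $D$ be de Rham with $\rho_D=1$. If the slopes $0$ and $1$ do not both occur, then $D$ is effective.
\end{proposition}

\begin{proof}
We use induction on the number of slopes. If there is only one, lift $H_\lambda$ to $W(\Fpb)$. Otherwise consider $0\to D_1\to D\to D_2\to0$, where $D_1$ is the part of largest slope. The module $D_3=\Hom(D_2,D_1)$ has slopes strictly between $0$ and $1$. The three modules $D_i$ satisfy the hypotheses and have fewer slopes than $D$. So they come from $p$-divisible groups $\cH_1,\cH_2,\cN$ over $\cO_K$. Both $\cN$ and $\cN^\vee$ are formal groups, and we write $\cO(\cN^\vee)=\cO_K[[X]]$.

\emph{Step 1: a descent datum.} Choose a section $s\colon D_2\to D$ commuting with $\varphi$, and put $c_g=gsg^{-1}-s\in D_3^{\varphi=1}$. As $D$ is de Rham, there is an equivariant section $s_0$ over $C$. Then $z=\theta(s)-s_0$ satisfies $\theta(c_g)=gz-z$. By (D3) we can change $s$ so that $z\in\omega_{\cN^\vee}\otimes C$, and then $c_g\in V_p\cN$.

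An element of $T_p\cN$ is a character $\cN^\vee\to\Gmf$. The Hodge--Tate map is, up to sign, its logarithmic derivative, and so is injective. Hence the $c_g$ are bounded, say $p^ec_g\in T_p\cN$. Let $f\in C[[X]]$ be the formal character with logarithmic derivative $\pm p^ez$. Then $gf/f$ is the character $p^ec_g$, which has integral coefficients. Take $u$ as in Proposition~\ref{prop:Lazard}. Since $u/f\in K[[X]]$, the series $u(X+_{\cN^\vee}X')/u(X)u(X')$ has coefficients in $\cO_K$. Therefore
\[
\delta=(u\otimes1)/(1\otimes u)
\]
is a character of $\cN^\vee$ over $\cO_C/p\otimes_{\cO_K}\cO_C/p$. So it is a point of the group scheme $\mathcal T=\varprojlim\cN[p^n]$. It satisfies the cocycle condition, and it specializes to $p^ec_g$ under $a\otimes b\mapsto g(a)b$.

\emph{Step 2: a pairing.} The ring $R_0=\cO(\mathcal T)$ is free over $\cO_K$. The ring $R=R_0\otimes\cO_C/p$ is f-semiperfect. Indeed, by (D2) and \cite[Proposition 3.1.3]{SW}, the universal cover of $\cN_{\cO_C/p}$ is the formal spectrum of a ring $(\cO_C/p)[[X_i^{1/p^\infty}]]$, and the scheme $\mathcal T$ is cut out in it by finitely many equations.

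The tautological point of $\mathcal T$ gives an element of $D_3\otimes\Bcr(R)$ fixed by $\varphi$ and $\Gamma$. By (D1) this is a $\Gamma$-invariant element $\Phi\in\Hom_R(\cH_2,\cH_1)[1/p]$. It is additive in the point of $\mathcal T$, by (D1) over $R\otimes_{\cO_C/p}R$. By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Ka2}, some multiple $p^a\Phi$ lifts uniquely to a homomorphism over $R_0\otimes\cO_C/p^3$, which is again invariant. Apply \eqref{eq:Ax} to its matrix coefficients in $\cO_K$-bases of $R_0$ and of the algebras $\cO(\cH_i[p^n])$. It follows that $p^a\Phi$ descends to a homomorphism
\[
\Psi\colon\mathcal T\to\underline{\Hom}(\cH_2,\cH_1)\quad\text{over }\cO_K/p.
\]

\emph{Step 3.} The map $(x_1,x_2)\mapsto(x_1+\Psi(\delta)x_2,x_2)$ is a descent datum on $\cH_1\times\cH_2$ for the faithfully flat map $\cO_K/p\to\cO_C/p$. It defines a $p$-divisible group over $\cO_K/p$, which lifts to $\cO_K$ by \cite[Th\'eor\`eme 4.4]{Il}. Its equivariant module is the extension of $D_2$ by $D_1$ with cocycle $\pm p^{a+e}c_g$. Rescaling $D_1$ identifies it with $D$.
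\end{proof}

\begin{proposition}\label{prop:isogeny}
If $D(G)$ is effective, then the pair is uniformizable.
\end{proposition}

\begin{proof}
By (D1) there are a $p$-divisible group $\cH$ over $\cO_K$ and an equivariant quasi-isogeny $\cH\to G$ over $\cO_C/p$. Given $m$, a multiple of it lifts uniquely to an isogeny over $\cO_C/p^{m+2}$, again equivariant. Its kernel is a $\Gamma$-stable finite locally free subgroup of some $\cH[p^b]$, and so is an invariant point of a Grassmannian over $\cO_K$. Applying \eqref{eq:Ax} in a standard affine chart, we see that this subgroup descends modulo $p^m$ to $\cO_K/p^m$. Thus $G$ modulo $p^m$ descends, together with its action.

It follows that each $A_n$ has a basis which is invariant modulo $p^m$, for every $m$. If $m$ is large, \eqref{eq:Ax} in $\cO(\TW[p^n])\otimes C$ gives invariant vectors congruent to this basis modulo $pA_n$. Now use Lemma~\ref{lem:basis}.
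\end{proof}

\section{Uniformization of character varieties over complete fields}

From now on $K$ is again arbitrary.

\begin{theorem}\label{thm:exact}
Let $(T,W)$ be a pair over $K$.
\begin{enumerate}
\item If it is uniformizable, then it is de Rham and unramified.
\item Let $K$ be stable, and let the pair be de Rham and either connected or constant. If it is unramified, then it is uniformizable. It is unramified whenever $A_2$ has an invariant basis, and so it becomes uniformizable over a finite extension.
\item If $\breve K$ is perfectoid and the pair is unramified, then it is uniformizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The universal vector extension and the special fibre commute with base change. So this follows from Lemma~\ref{lem:M}.

For the other two parts we may assume $K=\breve K$, by Lemma~\ref{lem:basis}.

(2) A constant pair is the sum of a connected pair and a pair $(T_0,0)$, where $T_0$ is the common kernel of $W$. The first has no slope $0$, and the second has only slope $0$. So Propositions~\ref{prop:effective} and~\ref{prop:isogeny} give the first assertion. If $A_2$ has an invariant basis, then $\rho$ takes values in the torsion-free group $1+p^2\End(G_{\bar k})$. It is then trivial by Corollary~\ref{cor:finite}.

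(3) We use Tate's averaging argument. Take a basis $(v_i)$ of $A_n$ defined over a finite Galois extension $L/K$. As $\rho=1$, there is $\varpi$ with $|\varpi|<1$ and $gv_i-v_i\in\varpi A_n$ for all $g$ and $i$. The extension $\cO_L/\cO_K$ is almost \'etale \cite[Proposition 5.23]{Sc}, so there is $x\in L$ of trace $1$ with $|x\varpi|<1$. The traces of the $xv_i$ form an invariant basis.
\end{proof}

We say that a rigid space is \emph{exhausted by polydiscs} if each affinoid open is contained in an open subspace isomorphic to a closed polydisc, with radii in $|C^\times|$. Such exhaustions appear in \cite[\S5.2]{SW} and \cite[\S5.1]{Fa2}.

\begin{theorem}\label{thm:main}
Let $K$ be any complete extension of $\Qp$ and $(T,W)$ a connected pair over $K$. Then $(T,W)$ is de Rham if and only if $\TW$ is exhausted by polydiscs over some finite extension of $K$.
\end{theorem}

Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Let $K^*$ be the ring of bounded sequences in $K$ modulo those tending to $0$ along $\mathcal U$. This is a spherically complete field \cite{Di}, hence stable. We take its completed algebraic closure $C'$ inside the algebraically closed field $C^*$.

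\begin{lemma}\label{lem:ultra}
A pair which is de Rham over $K^*$ is de Rham over $K$.
\end{lemma}

\begin{proof}
Let $a\colon\Gamma\to\GL_h(C)$ be a continuous cocycle defining $M$. For $Y\in\GL_h(C)$ put $\epsilon(Y)=\max_g|gY-Ya_g|$. We need a matrix with $\epsilon(Y)=0$.

Represent a trivializing matrix over $C'$ by a sequence $Y_n$ with $|Y_n|,|Y_n^{-1}|\le R$. Let $g_n$ attain the maximum for $Y_n$. The sequence $(g_n)$ defines an automorphism of $C'$ over $K^*$, whose restriction to $C$ is $\lim_{\mathcal U}g_n$. Hence $\lim_{\mathcal U}\epsilon(Y_n)=0$. Pass to a subsequence along which $\epsilon(Y_n)$ is small and tends to $0$.

Suppose that $Y$ and $Y'$, and their inverses, have norm at most $R$, and that $\epsilon(Y),\epsilon(Y')\le\epsilon$. Then $\Delta_K(YY'^{-1})\le R^3\epsilon$. By \eqref{eq:Ax} there is a matrix $P$ over $K$ with $|PY'-Y|\le p^2R^4\epsilon$. For small $\epsilon$, the matrix $PY'$ and its inverse again have norm at most $R$, and $\epsilon(PY')\le R^2\epsilon(Y')$. Modifying the $Y_n$ successively in this way gives a convergent sequence, whose limit is the required matrix.
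\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $r\in p^\QQ$ with $r<1$, let $\BB_r=\{|Z|\le r\}\subseteq G_\eta$. It is $\Gamma$-stable, because $\Gamma$ preserves the ideal $(Z)$ of $\cO_C[[Z]]$. Approximating the $Z_i$ shows that it is defined over a finite extension, so it descends to an affinoid open of $\TW$. Let $J_N$ be the local ring of $\TW$ at the origin modulo the $N$-th power of its maximal ideal. Then $J_N\otimes_KC=C[Z]/(Z)^N$.

Suppose that the pair is de Rham. After a finite extension, $A_2$ has an invariant basis. By Theorem~\ref{thm:exact}(2), $\TW/K^*$ is an open unit polydisc. Given $r$, choose $\kappa\in p^\QQ$ with $\kappa>1$ and $\kappa^4r<1$, and put $s=\kappa^2r$. The images in $J_N\otimes K^*$ of coordinates on $\TW/K^*$ are represented by sequences in $J_N$. So for every $N$ there is an element of $J_N^d$ of the form
\[
\xi=BZ+\sum_{2\le|\alpha|<N}a_\alpha Z^\alpha,\qquad|B|,\ |B^{-1}|,\ |a_\alpha|\le\kappa .
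\]
View $\xi$ as a polynomial map. Then $g\xi-\xi$ has coefficients bounded by $\kappa$ and vanishes to order $N$. So it has norm at most $\kappa s^N$ on $\BB_s$. For large $N$, \eqref{eq:Ax} gives a tuple $x$ of functions on $\BB_s$, defined over $K$, with $|x-\xi|<\kappa r$.

Now $|B^{-1}x-Z|<s$ on $\BB_s$, so $B^{-1}x$ is an automorphism of $\BB_s$. Moreover $B\BB_s\supseteq\BB_{\kappa r}$. Thus $x$ identifies $\{|x|\le\kappa r\}\subseteq\BB_s$ with a closed polydisc over $K$. This polydisc contains $\BB_r$, as required.

Conversely, let $V_n\supseteq\BB_{r_n}$ be closed polydiscs in $\TW$, with $r_n\to1$. We may assume that they are defined over $K$. Let $x^{(n)}_i$ be their coordinates, centred at the origin, and $q_i^{(n)}$ their radii. Give the cotangent space at the origin the norm for which the $dZ_j$ are orthonormal. On non-zero $K$-rational vectors it takes values in at most $d$ cosets of $|K^\times|$. So after one finite extension we can rescale all coordinates so that $dx_i^{(n)}$ has norm $1$.

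Write $x^{(n)}=B_nZ+\cdots$. By Cauchy's inequalities, the coefficient of $Z^\alpha$ in $x^{(n)}_i$ has norm at most $q^{(n)}_ir_n^{-|\alpha|}$, and the $i$-th column of $B_n^{-1}$ has norm at most $1/q_i^{(n)}$. As the rows of $B_n$ have norm $1$, we get $r_n\le q_i^{(n)}\le1$. So the sequence $(x^{(n)})$ defines formal coordinates on $\TW/K^*$ whose expansion in $Z$ is integral, with linear part in $\GL_d(\cO_{C'})$. By Lemma~\ref{lem:basis}(e), the pair is uniformizable over $K^*$. It is de Rham by Theorem~\ref{thm:exact}(1) and Lemma~\ref{lem:ultra}.
\end{proof}

We return to the setting of \cite[Theorem 5.1]{KS24}. The case $W=\Hom(T,L)$ is that of Amice, where the uniformization exists over every field.

\begin{corollary}\label{cor:KS}
Let $L\subseteq\Cp$ be complete, and let $(T,W)$ be a constant pair over $L$ with $W\neq\Hom(T,L)$. Let $L_W\subseteq\Cp$ be the fixed field of $\ker\rho$. Then $L_W$ is perfectoid. For a complete field $L\subseteq K\subseteq\Cp$, there is a $p$-divisible group $\cG$ over $\cO_K$ with $\TW/K\cong\cG_\eta$ if and only if $L_W\subseteq\breve K$. In that case
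\[
D_W(T,K)\cong\cO(\cG_\eta).
\]
\end{corollary}

\begin{proof}
Work over $\breve L$. The isocrystal in (D2) gives a generator $v$ of $\det D(G)$ with $\varphi v=p^{-d}v$ and $gv=\det\rho(g)\,v$. The element $b=(\det\beta)(v)\in\Bcr$ satisfies $\varphi b=p^{h-d}b$, and it generates $\det\Xi=t^{h-d}\BdR$. By the fundamental exact sequence, $b\in\Qp^\times t^{h-d}$. Hence $\det\rho=\chi_{\mathrm{cyc}}^{h-d}$ on inertia.

So $L_W$ contains the cyclotomic $\Zp$-extension of $\Qp$. Every complete subfield of $\Cp$ containing that extension is perfectoid. The condition $L_W\subseteq\breve K$ says that the pair is unramified over $K$, so Theorem~\ref{thm:exact}(1) and~(3) give the equivalence. The last assertion follows from the Fourier isomorphism \cite[Theorem 3.7]{KS24}.
\end{proof}

\begin{example}\label{ex:ST}
Let $L\ne\Qp$ be finite over $\Qp$. The variety of locally $L$-analytic characters of $\cO_L$ is the twist of a Lubin--Tate group by $\chi_{\mathrm{cyc}}\chi_{\mathrm{LT}}^{-1}$ \cite[\S3]{ST}, so $\rho$ is this character. Let $K$ be the completion of $L(\mu_{p^\infty})$. Over this perfectoid field the pair is de Rham, but $\rho$ has infinite image. So the variety is exhausted by discs over a finite extension of $K$, and is an open disc over none.
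\end{example}

\begin{example}\label{ex:counter}
We construct a connected pair which is de Rham and unramified, but not uniformizable. Let $F$ be the formal group of height $2$ over $\mathbb Z_{(p)}$ with logarithm $\ell=\sum_{j\ge0}X^{p^{2j}}/p^j$. For a series $w$ put $\partial w=w(F(X,X'))/w(X)w(X')$. Let $k_0=\overline\QQ$, with a $p$-adic absolute value, and let $s=1+\sum s_nX^n$ have indeterminate coefficients.

\emph{The field.} Choose $R_1>R_2>\cdots$ in $p^\QQ$ tending to $1$. Let $\Lambda_m$ be the group of series $1+\sum w_nX^n$ over $k_0$ with $|w_n|\le R_m^n$. Enumerate the non-zero elements $Q_1,Q_2,\dots$ of $k_0[s_1,s_2,\dots]$. Put $b_1=1$. Given $b_m$, let $\|\cdot\|_m$ be the supremum norm on $b_m\Lambda_m$; it is a Gauss norm in the coefficients of $s/b_m$. Choose $b_{m+1}\in b_m\Lambda_m$ at which $|Q_m|$ is maximal. Then
\[
\|Q_m-Q_m(b_{m+1})\|_{m+1}<|Q_m(b_{m+1})|.
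\]
So the decreasing limit of the $\|\cdot\|_m$ is an absolute value, and the completion $K'$ of $k_0(s_1,s_2,\dots)$ has the same residue field as $k_0$. Let $K\subseteq K'$ be the closed subfield generated by $k_0$ and the coefficients of $\partial s$.

We claim that $|s_1-a|>1$ for all $a\in K$. Write $\exp(Y\ell)=\sum P_n(Y)X^n$. Since $F$ is integral, each $P_iP_j$ is an integral combination of the $P_n$. Hence the substitution $s\mapsto s\exp(Y\ell)$ does not increase $\|\cdot\|_m$, if we declare the $P_n$ orthonormal. It fixes $\partial s$. So if $P$ and $Q$ are polynomials in the coefficients of $\partial s$, it sends $s_1Q-P$ to $(s_1Q-P)P_0+QP_1$. This gives $|s_1Q-P|\ge|Q|$, and so $|s_1-a|\ge1$ for all $a\in K$. Equality is impossible, because subtracting a constant from $k_0$ would then lower the absolute value.

\emph{The group.} Put $u_m=s/b_m$, and let $F_m\subseteq F_\eta$ be the open disc of radius $1/R_m$. The cocycle $\partial u_m$ defines a group law over $K$ on $(\Gmf)_\eta\times F_m$. Glue these groups by multiplying the first coordinate by $u_{m+1}/u_m=b_m/b_{m+1}$. The result is an extension of $F_\eta$ by $(\Gmf)_\eta$ over $K$, which is split over $K'$ by $x\mapsto(u_m(x),x)$. By \cite[Corollaire 17]{Fa1} it is the character variety of a connected pair.

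It is exhausted by polydiscs, so the pair is de Rham by Theorem~\ref{thm:main}. The pair is unramified, because the two isoclinic parts of $G_{\bar k}$ come equivariantly from $\Gmf$ and $F$. Suppose that it were uniformized by $\cG$. In the first chart, $\Lie\cG\otimes\cO_{K'}$ would be spanned by $(1,0)$ and $(s_1,1)$. Then $\Lie\cG$ would contain a vector $(a,1)$ with $a\in K$ and $|s_1-a|\le1$, contrary to the claim.
\end{example}

\section{Uniformization of character varieties in families}

Let $S$ be a smooth connected rigid space over $\Cp$, let $T$ be a finite free $\Zp$-module, and let $W\subseteq\Hom(T,\cO_S)$ be a subbundle. The inverse image of $W$ under the logarithm is a family $\TW\to S$. We call it \emph{uniformizable} on $\mathrm{Spa}(R,R^+)\to S$ if its pullback is the generic fibre of a $p$-divisible group over $R^+$. For a rank one point $s$ of $S$, let $\nu(s)$ be the concave Newton polygon of the special fibre of the group $G$ at $s$.

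By a \emph{Gauss point} of $S$ we mean the Gauss point of a closed polydisc which is open in $S$. Such a point is Zariski dense. Its completed residue field is stable \cite[5.3.2]{BGR}, with residue field purely transcendental over $\Fpb$.

\begin{lemma}\label{lem:Gauss}
Let $K$ be the completed residue field of a Gauss point. If $z\in K$ lifts to $\tilde z\in(\BdR/t^2)^\Gamma$, then $z\in\Cp$.
\end{lemma}

\begin{proof}
Suppose not. Approximating $z$ by a rational function shows that it has a nearest point in $\Cp$. After an affine change over $\Cp$, we may thus assume that $z$ is a unit with non-constant reduction. Let $c\colon\Gamma\to\Zp$ be the Kummer cocycle of a system $z^\flat$ of $p$-power roots of $z$. Writing $[z^\flat]/\tilde z=1+yt$, we get $gy-y=c(g)$. Apply Proposition~\ref{prop:Lazard} to $(1+X)^y$. The resulting series $u$ satisfies $z^{1/p^n}/u(\zeta_{p^n}-1)\in K$. So the reduction of $z$ is a $p^n$-th power for every $n$, a contradiction.
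\end{proof}

\begin{theorem}\label{thm:families}
The family $\TW\to S$ is
\begin{enumerate}
\item \'etale locally uniformizable if and only if $W$ is constant;
\item locally uniformizable on the pro-\'etale site of $S$ if and only if $\nu$ is constant.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $W$ is constant, this is the theorem of Kings and Sprang. Conversely, if the family is \'etale locally uniformizable, then the pair at a Gauss point $\xi$ is de Rham by Theorem~\ref{thm:exact}(1). By Example~\ref{ex:constant} and Lemma~\ref{lem:Gauss}, $W_\xi$ is defined over $\Cp$. So $W$ is constant, by Zariski density.

(2) On the Fargues--Fontaine curve of a geometric point, let $\cE$ be the modification of $\cF=\Hom(T,\Zp(1))\otimes\cO$ at $\infty$ given by $\Xi$. Its Harder--Narasimhan polygon is $\nu$ \cite[Theorem 5.1.4, Proposition 5.1.6]{SW}. Let $\cF'\subseteq\cF$ be a subbundle, let $t\Lambda$ be its completed stalk at $\infty$, and put $V=\theta(\Lambda)\subseteq\Hom(T,C)$. By the definition of $\Xi$, the saturation of $\cF'$ in $\cE$ has degree
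\begin{equation}\label{eq:deg}
\deg\cF'+\dim(V\cap W_C).
\end{equation}

Take $\cF'=\cE'\cap\cF$, where $\cE'$ is a step of the Harder--Narasimhan filtration at a Gauss point $\xi$. Then $\Lambda$ is a $\Gamma$-stable direct summand of $\Hom(T,\BdR)$, so its coordinates in a standard chart of the Grassmannian are invariant. By Lemma~\ref{lem:Gauss}, $V$ is defined over $\Cp$. Zariski density then gives $\dim(V\cap W_s)\ge\dim(V\cap W_\xi)$ for every $s$. Pass to a common extension over $\Cp$ of the fields of $s$ and $\xi$. By \eqref{eq:deg}, $\cE_s$ has a subbundle of the same rank as $\cE'$ and of degree at least $\deg\cE'$. Hence $\nu(s)\ge\nu(\xi)$. In particular, all Gauss points have the same polygon.

Suppose that the family is uniformized by $\cG$ on an affinoid perfectoid $U=\mathrm{Spa}(R,R^+)=\varprojlim U_i$ of the pro-\'etale site. The ring $R^+/\mathfrak m_\Cp R^+$ is the colimit of the reductions of the affinoids $U_i$. The Newton strata of $\cG$ in its spectrum are constructible \cite[Theorem 2.3.1]{Ka1}, so they come from the reduction of some $U_i$. We may assume that $U\to U_i$ is surjective. Each non-empty stratum contains a closed point of that reduction, and the residue class of this point has open image in $S$. So if such $U$ cover $S$, every value of $\nu$ is taken on an open set, hence at a Gauss point. Thus $\nu$ is constant.

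The converse follows from known results, in the manner of \cite[\S4.2]{CS}. If $\nu$ is constant, then the relative bundle $\cE$ has a global Harder--Narasimhan filtration, whose graded pieces become constant on a torsor under a locally profinite group \cite[Theorem II.2.19]{FS}. This torsor has sections locally on the pro-\'etale site, since its quotient by a compact open subgroup is \'etale. The filtration then splits over affinoid perfectoids, where $H^1(\cO(\lambda))=0$ for $\lambda>0$ \cite[Proposition II.2.5]{FS}. So locally $\cF\to\cE$ is a minuscule modification from a trivial bundle to the bundle of a fixed $p$-divisible group over $\Fpb$.

Such modifications are the points of the Rapoport--Zink space at infinite level \cite[Theorem D, \S6.3]{SW}. We obtain, locally, a $p$-divisible group over $R^+$ with pair $(T,W)$. Its generic fibre is $\TW$, because a family is determined by its pair \cite[Theorem 1.1]{Ge}.
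\end{proof}

\begin{example}
Let $S$ be the affine line, $T=\Zp^3$, and $W_s=\{w_1+\alpha w_2+sw_3=0\}$ with $\alpha\notin\Qp$. Every geometric fibre of $\TW$ is an open bidisc. The slope $1$ occurs exactly when $W_s$ contains a non-zero $\Qp$-rational vector, that is, when $s\in\Qp+\alpha\Qp$. So the family is not pro-\'etale locally uniformizable, and the $v$-topology in Gerth's result cannot be replaced by the pro-\'etale topology.
\end{example}

\end{document}
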